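\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\NN}{\mathbb N}
\newcommand{\PA}{\mathrm{PA}}
\newcommand{\I}{\mathrm I}
\newcommand{\LN}{\mathrm L}
\newcommand{\B}{\mathrm B}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\ID}{\mathrm I\Delta_{n+1}^-}
\newcommand{\LD}{\mathrm L\Delta_{n+1}^-}
\newcommand{\demph}[1]{\textbf{#1}}

\title{Parameter-free induction\\without parameter-free minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper settles, for every $n\geq 1$, the parameter-free version of Paris's question whether induction and the least number principle are equivalent for $\Delta_{n+1}$ formulas.
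With parameters they are, by a theorem of Slaman.
Without parameters they are not: we construct models of $\ID$ in which $\LD$ fails.
The models satisfy $\B\Sigma_n+\exp$ and can be chosen to satisfy all true $\Pi_n$ sentences.
Both bounds are sharp, since $\I\Sigma_n+\exp$ and the true $\Pi_{n+1}$ sentences each make the two schemes equivalent.
The construction parallels an idea from second-order complexity theory: instead of bounding the size of the data a computation meets, count how often its estimate of that size has to be revised.
\end{abstract}

\tableofcontents

\section{Introduction}

Fragments of Peano arithmetic are usually measured against three schemes: induction, the least number principle and collection.
For $\Sigma_n$ and $\Pi_n$ formulas the relations between them were determined by Paris and Kirby \cite{PK78}.
For $\Delta_{n+1}$ formulas, Gandy showed that the least number principle $\LN\Delta_{n+1}$ is equivalent to the collection scheme $\B\Sigma_{n+1}$ (see \cite{HP93}), and Paris asked whether the induction scheme $\I\Delta_{n+1}$ is equivalent to it as well \cite{CK93}.
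Slaman proved that it is if exponentiation is total, which answers the question for all $n\geq1$ \cite{Sla04}.
Thapen reduced the amount of exponentiation needed for $n=0$ \cite{Tha05}.

Forbidding parameters in the schemes produces a different hierarchy \cite{KPD88}.
The parameter-free schemes $\ID$ and $\LD$ have been studied in \cite{FL01,Bek03,FL04,CFL05}.
The second implies the first.
Whether the converse holds is the parameter-free version of Paris's question, which appears in the work of Fern\'andez-Margarit and Lara-Mart\'in as the parameter-free form of the Paris--Friedman conjecture \cite{FL04}.
We know of no earlier answer for any $n\geq1$.

Slaman's proof does not carry over, because it relies on $\I\Sigma_n$.
This scheme follows from $\I\Delta_{n+1}$ but not from $\ID$.
The standard source of counterexamples to $\LD$, the models of $\Sigma_{n+1}$-definable elements, does not help either: these satisfy $\I\Sigma_n$, so Slaman's proof applies to them.
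A separating model has to keep one $\Delta_{n+1}$ set without a least element.
At the same time it has to spoil every $\Delta_{n+1}$ definition of a proper cut, including the one that Slaman's proof derives from that very set.

Thus the issue is which definitions keep working when their domain is enlarged.
Kawamura and Steinberg met the same issue for oracle machines \cite{KS17}.
They showed that a machine that runs in polynomial time on a set of oracles need not have a polynomial-time extension to all oracles.
It does have one if its steps are bounded in terms of the longest answer seen so far and this length is revised only a constant number of times.
This paper uses a similar count of revisions to decide which definitions can be spoiled.

\subsection*{The content of this paper}

The first part of the paper marks out where a separation is possible.
The two schemes agree in models of the true $\Pi_{n+1}$ sentences and in models of $\I\Sigma_n+\exp$.
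The former fact is well known, and the latter is Slaman's argument with attention paid to the parameters.
We then observe that $\LD$ fails whenever a suitably definable coloring violates the infinite pigeonhole principle.

The second part constructs such a coloring together with a model.
A $\Sigma_{n+1}$ statement is said to be revised when all candidate witnesses up to the current size have been refuted.
For any finitely many would-be definitions of cuts, the coloring lets some tuple of points undergo any prescribed finite number of revisions, with fresh colors used between any two of them.
The reason is that a constant bound on the number of revisions would let us locate the end of one of the cuts.
Compactness then gives the main result, Theorem~\ref{thm:main}, and in particular
\[ \B\Sigma_n+\exp+\Th_{\Pi_n}(\NN)+\ID\ \nvdash\ \LD\qquad\text{for all }n\geq1. \]
No unproved hypothesis is involved.

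Our count of revisions resembles that of \cite{KS17}, but we use none of its theorems.
Relating $\Delta_1$-induction to computations with a restricted number of oracle queries goes back to Beklemishev \cite{Bek03}.
Our strategy is of finite injury type, and its use of extreme points resembles the way Paris and Wilkie obtain existential induction in a generic model \cite{PW85}.
Passing from a sequence of blocks to an initial segment is the method of Paris and Kirby \cite{PK78}.

\subsection*{Conventions}

The language is $\{0,1,+,\cdot,\leq\}$ and all theories contain the basic axioms $\PA^-$.
The standard model is $\NN$, the set of $\Pi_n$ sentences true in it is $\Th_{\Pi_n}(\NN)$, and $\exp$ states that exponentiation is total.
Finite sets are identified with their binary codes.

Formulas $\varphi(x)$ and $\psi(x)$ are \demph{complementary} in a model if every element satisfies exactly one of them.
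The schemes $\ID$ and $\LD$ have one axiom for each pair of $\Sigma_{n+1}$ formulas $\varphi,\psi$ whose only free variable is $x$.
The axiom says that if $\varphi$ and $\psi$ are complementary, then, respectively,
\begin{gather*}
\varphi(0)\wedge\forall x\,(\varphi(x)\to\varphi(x+1))\ \to\ \forall x\,\varphi(x),\\
\exists x\,\varphi(x)\ \to\ \exists x\,(\varphi(x)\wedge\forall y<x\ \neg\varphi(y)).
\end{gather*}
An element of a model is \demph{$\Sigma_{n+1}$-definable} if it is the only solution of a parameter-free $\Sigma_{n+1}$ formula.
Such elements can be used as parameters in both schemes, since they can be replaced by their definitions in $\varphi$ and in $\psi$.

We use the following standard facts, see \cite{PK78,HP93,Kay91}.
In a model of $\I\Sigma_n$ the $\Sigma_{n+1}$-definable elements form a $\Sigma_{n+1}$-elementary substructure.
The theory $\I\Sigma_n+\exp$ proves that bounded $\Sigma_n$ and $\Pi_n$ sets are coded.
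For $n\geq 1$, $\I\Sigma_n$ implies $\B\Sigma_n$, which implies $\LN\Delta_n$.

\section{Induction, minimization and colorings}

\subsection{Where the schemes agree}

We begin with two situations in which there is nothing to separate.

\begin{proposition}[$\Th_{\Pi_{n+1}}(\NN)\vdash\LD$]\label{prop:sound}
Every model of the true $\Pi_{n+1}$ sentences satisfies $\LD$.
\end{proposition}

\begin{proof}
Such a model agrees with $\NN$ on all $\Sigma_{n+1}$ sentences, because a true one follows from a true $\Pi_n$ instance.
So if $\varphi$ has a solution in the model, it has one in $\NN$, and its least solution in $\NN$ is also its least solution in the model.
\end{proof}

The next proof is that of \cite{Sla04}, arranged so that only a definable parameter occurs.

\begin{proposition}[$\I\Sigma_n+\exp+\ID\vdash\LD$]\label{prop:slaman}
For all $n\geq0$, the schemes $\ID$ and $\LD$ are equivalent over $\I\Sigma_n+\exp$.
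\end{proposition}

\begin{proof}
Work in a model of $\I\Sigma_n+\exp$.
Let $\exists y\,\varphi'(x,y)$ and $\exists y\,\psi'(x,y)$ be complementary, where $\varphi',\psi'$ are parameter-free $\Pi_n$ formulas.
Assume that the first has a solution but no least one, and pick a $\Sigma_{n+1}$-definable solution $a$.
For $x\leq a$ let $f(x)$ be the least $y$ with $\varphi'(x,y)\vee\psi'(x,y)$.
The function $f$ is unbounded.
Otherwise the solutions up to $a$ would form a coded set and have a least element.

Let $m_t$ be the list of all $x\leq a$ with $f(x)\leq t$, ordered by $f(x)$ and then by $x$.
It can be read off from the code of a bounded $\Pi_n$ set, so it is a $\Sigma_{n+1}$-definable function of $t$ and $a$.
Later lists extend earlier ones.
Since $f$ is unbounded, each list has at most $a$ entries and there is no longest list.

Regard the numbers below $(a+1)^a$ as strings of $a$ digits in base $a+1$, most significant digit first.
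Those that begin with $m_t$ form a non-empty interval $[d_t,e_t)$, and these intervals are nested.
Call $c$ low if $c<d_t$ for some $t$, and high if $c\geq e_t$ for some $t$.
Both properties are $\Sigma_{n+1}$, and no number has both.
Every number has one of them.
Indeed, a string of $a$ digits omits some $x\leq a$, so it does not begin with $m_{f(x)}$.

The lists grow without end and contain the digit $0$ at most once, so $d_t$ has no maximum.
Therefore $0$ is low and the successor of a low number is low.
As $(a+1)^a$ is high, $\ID$ fails.
\end{proof}

\subsection{Colorings without a persistent color}

The set without a least element will come from a failure of the infinite pigeonhole principle.
For a function $\pi\colon M\to[0,a)$ we call the arguments \demph{stages} and say that the \demph{color} $\pi(s)$ is used at stage $s$.

\begin{lemma}\label{lem:coloring}
Let $n\geq1$ and $M\models\B\Sigma_n+\exp$.
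Let $\pi\colon M\to[0,a)$ be a total function with a $\Sigma_n$ graph, where $a$ and the parameters of the graph are $\Sigma_{n+1}$-definable in $M$.
If every color is used at a bounded set of stages only, then $\LD$ fails in $M$.
\end{lemma}

\begin{proof}
By $\LN\Delta_n$, every color that is used has a last use.
Write each $w\in M$ as $w=Za+x$ with $x<a$.
Put $w$ into the set $Y$ if $Z<2^a$, $x\in Z$ and
\[ \exists t\,\bigl(\pi(t)=x\wedge\forall s>t\ \pi(s)\notin Z\bigr). \]
The stage $t$ is necessarily the last use of $x$.
Hence $w\notin Y$ if and only if $Z\geq 2^a$, or $x\notin Z$, or $x$ is never used, or
\[ \exists t\,\exists s>t\,\bigl(\pi(t)=x\wedge\pi(s)\in Z\wedge\forall s'>t\ \pi(s')\neq x\bigr). \]
So $Y$ and its complement are both $\Sigma_{n+1}$.

Taking $x=\pi(0)$ and $Z=\{x\}$ shows that $Y$ is not empty.
Let $Za+x\in Y$ with witness $t$.
The color $x':=\pi(t+1)$ is not in $Z$, and its last use comes after $t$.
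This last use witnesses $Z'a+x'\in Y$ for $Z':=Z\cup\{x'\}$, and $Z'a+x'>Za+x$.
Thus $Y$ has no greatest element.
It follows that $\{2^aa-w\mid w\in Y\}$ is a non-empty $\Delta_{n+1}$ set without a least element, and its definitions use definable parameters only.
\end{proof}

By Proposition~\ref{prop:slaman}, such a coloring also refutes $\ID$ as soon as $\I\Sigma_n$ holds.
The work lies in keeping the coloring while no parameter-free definition of a proper cut survives.

\section{Counting revisions}

For this section fix $n\geq1$ and a model $N$ of $\PA$ that satisfies some false $\Sigma_{n+1}$ sentence.
Let $K$ be the countable substructure of $\Sigma_{n+1}$-definable elements of $N$.
It is $\Sigma_{n+1}$-elementary in $N$ and therefore differs from $\NN$.
Fix a nonstandard $\nu\in K$.

Call a total function on $N$ \demph{computable} if its graph is $\Sigma_n$ with parameters from $K$.
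From the point of view of $N$ this is computability relative to the $(n-1)$-st jump.
Computable functions are closed under composition, course-of-values recursion and bounded maxima.
The truth value of a $\Sigma_{n-1}$ formula is a computable function of its code and its arguments.
Moreover, $\Sigma_{n-1}$ formulas have computable Skolem functions.

Using a pairing function, we write every $\Sigma_{n+1}$ formula as $\exists y\,\forall z\,\theta$ with $\theta\in\Sigma_{n-1}$.
We need the following form of the limit lemma.

\begin{lemma}\label{lem:limit}
There is a computable function $g$ such that for every $p\in K$ there is a standard $e$ with $g(e,s)=p$ for all sufficiently large $s\in N$.
\end{lemma}

\begin{proof}
Let $\theta_e$ be the $\Sigma_{n-1}$ formula with code $e$.
Let $g(e,s)$ be the first component of the least pair $\langle x,y\rangle\leq s$ with $\forall z\leq s\ \theta_e(x,y,z)$, and $0$ if there is none.
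Suppose that $\exists y\,\forall z\,\theta_e(x,y,z)$ defines $p$.
The least pair that satisfies $\forall z\,\theta_e$ has first component $p$.
By collection in $N$, all smaller pairs are refuted by some stage.
\end{proof}

\subsection{Gaps and revisions}

The following triples are the candidates for counterexamples to $\ID$.

\begin{definition}
A \demph{gap} is a triple $(\varphi,\psi,b)$, where $\varphi(x)$ and $\psi(x)$ are parameter-free $\Sigma_{n+1}$ formulas and $0<b\in K$, such that
\[ N\models\varphi(0)\wedge\psi(b)\wedge\neg\exists x\,(\varphi(x)\wedge\psi(x+1)). \]
\end{definition}

For instance, $(x=0,\ x=2,\ 2)$ is a gap.
The formulas of a gap are never complementary in $N$, which satisfies full induction.
They may well be complementary in $K$.
Our aim is a model that contains, for every gap, a point at which both formulas fail.

\begin{definition}
Let $\chi(x)$ be the formula $\exists y\,\forall z\,\theta(x,y,z)$.
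We say that $\chi(c)$ is \demph{revised between $s$ and $s'$} if
\[ \forall y\leq s\ \exists z\leq s'\ \neg\theta(c,y,z). \]
\end{definition}

This is our counterpart of a length revision in \cite{KS17}.
Someone who believes $\chi(c)$ and estimates its witness to be at most $s$ has to raise the estimate by stage $s'$.
The relation is computable uniformly in the code of $\theta$, and it is preserved when $s'$ grows.
By collection in $N$:
\begin{equation}\label{eq:true}\tag{T}
\text{if $\chi(c)$ is not revised between $s$ and any $s'$, then $N\models\chi(c)$.}
\end{equation}

We will ask for a given number of revisions, leaving any prescribed amount of time between them.

\begin{definition}
A \demph{demand} consists of
\begin{itemize}
\item triples $(\varphi_i,\psi_i,b_i)$ for $1\leq i\leq d$, each made of two codes of $\Sigma_{n+1}$ formulas and a positive number;
\item a number $k$ with $1\leq k\leq\nu$ and \demph{claims} $\tau_0,\dots,\tau_{k-1}$, each of which is one of the symbols $\varphi_1,\psi_1,\dots,\varphi_d,\psi_d$;
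\item a code of a $\Sigma_n$ formula with parameters, intended to define a function $h$.
\end{itemize}
The demand is \demph{proper} if $d$, $k$ and the formulas are standard, the triples are gaps, the parameters lie in $K$, and the last formula defines a total function in $N$.
\end{definition}

The code of a proper demand lies in $K$.
For a tuple $\bar c=(c_1,\dots,c_d)$ write $\tau_j(\bar c)$ for $\varphi_i(c_i)$ if $\tau_j$ is $\varphi_i$, and for $\psi_i(c_i)$ if $\tau_j$ is $\psi_i$.

\begin{definition}
Let a coloring $\pi$ of $N$ and a proper demand be given.
A \demph{run of length $j\leq k$} consists of a tuple $\bar c$ with $0<c_i<b_i$ for all $i$ and of stages $s_0<\dots<s_j$ such that
\begin{enumerate}
\item[(R1)] $\tau_m(\bar c)$ is revised between $s_m$ and $s_{m+1}$, for all $m<j$;
\item[(R2)] $h(s_m)\leq s_{m+1}$ for all $m<j$;
\item[(R3)] no color is used in two different \demph{blocks} $[s_m,s_{m+1})$ with $m<j$.
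\end{enumerate}
\end{definition}

\subsection{A coloring that allows any finite number of revisions}

Before giving the construction, let us see why the obvious attempt fails.
One would like to pick a tuple $\bar c$, wait until $\tau_0(\bar c)$ is revised, switch to new colors, wait until $\tau_1(\bar c)$ is revised, and so on.
But the formulas may refer to the coloring itself, and the claim we are waiting on may turn out to be true, in which case we wait forever.
Nor can we work on all tuples at once, because the number of colors has to be fixed in advance and the $b_i$ may be far larger.

The way out is that a true claim is also useful.
If $\varphi_i(c_i)$ is true, then $c_i$ can replace $0$ as the left end of the $i$-th gap.
So while waiting we assume the claim and try again between the new ends.
We sort the attempts by the number of revisions they have achieved, and keep only one attempt for each number.
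The memory that is needed then depends on $k$ and not on the $b_i$.

\begin{proposition}\label{prop:runs}
There are $a\in K$ and a computable coloring $\pi\colon N\to[0,a)$ such that every proper demand has a run of its full length $k$.
\end{proposition}

\begin{proof}
There are $\nu$ agents, numbered by $e<\nu$.
Each owns $\nu$ registers that contain numbers up to $\nu$, initially $0$.
At stage $s$ all agents act.
Afterwards $\pi(s)$ is defined as the number below $a:=(\nu+1)^{\nu^2}$ whose digits in base $\nu+1$ are the contents of all registers.
Thus, two stages at which some register has different contents receive different colors, whatever the other agents do.

At stage $s$, agent $e$ works on the demand with code $g(e,s)$.
It starts afresh whenever this value changes.
It rests if the value does not code a demand, or if it has succeeded since the last change.

\medskip\noindent\emph{The state of an agent.}
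At each level $j<k$ the agent holds at most one \demph{attempt}.
An attempt at level $j$ consists of a tuple $\bar c$, stages $s_0<\dots<s_j$, and a register that no other attempt uses.

A \demph{box} is a list of pairs $l_i<r_i$ for $1\leq i\leq d$.
A tuple is \demph{inside} the box if $l_i<c_i<r_i$ for all $i$.
The attempts that are held determine boxes $B_k,B_{k-1},\dots,B_0$ as follows.
The box $B_k$ has $l_i=0$ and $r_i=b_i$.
If no attempt is held at level $j$, then $B_j=B_{j+1}$.
If an attempt with tuple $\bar c$ is held there, then $B_j$ arises from $B_{j+1}$ by replacing
\[ \text{$l_i$ by $c_i$ if $\tau_j$ is $\varphi_i$,}\qquad\text{and}\qquad\text{$r_i$ by $c_i$ if $\tau_j$ is $\psi_i$.} \]
The agent makes sure that the tuple held at level $j$ is inside $B_{j+1}$.
So each $B_j$ is a box, and what is inside $B_j$ is inside $B_{j+1}$.

\medskip\noindent\emph{The action at stage $s$.}
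Call the attempt at level $j$ \demph{ready} if $s>s_j$, if $\tau_j(\bar c)$ is revised between $s_j$ and $s$, and if the $\Sigma_n$ formula for $h$ yields a value $h(s_j)\leq s$ with a witness at most $s$.
The agent takes two steps.
\begin{enumerate}
\item \emph{Promotion.}
If some attempt is ready, take the one at the highest such level $j$.
Append $s_{j+1}:=s$ to it and set its register to $j+1$.
If $j+1=k$, the agent has succeeded and stops.
Otherwise, drop all other attempts at levels up to and including $j+1$, and hold this one at level $j+1$.
\item \emph{Start.}
If no attempt is held at level $0$ and some tuple is inside $B_1$, start an attempt at level $0$ with $s_0:=s$.
Give it an unused register, which exists as $k\leq\nu$, and set that register to $0$.
Its tuple is the lexicographically first one inside $B_1$ that has $c_i=r_i-1$ if $\tau_0$ is $\varphi_i$, and $c_i=l_i+1$ if $\tau_0$ is $\psi_i$.
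Here $l_i,r_i$ are the ends in $B_1$.
\end{enumerate}
A promotion from level $j$ to a level $j+1<k$ does not change $B_{j+2}$.
The promoted tuple was inside $B_{j+1}$, hence is inside $B_{j+2}$, as required.
All tests are computable, and the state at stage $s$ is obtained from the previous one by recursion.
Therefore $\pi$ is computable.

\medskip\noindent\emph{Verification.}
Fix a proper demand.
By Lemma~\ref{lem:limit}, some standard agent $e<\nu$ works on it from some stage on without being restarted.
We consider only this part of its activity.

Every attempt at level $j$ is a run of length $j$.
Conditions (R1) and (R2) were checked at each promotion.
Condition (R3) holds because the register of the attempt contains $m$ throughout the block $[s_m,s_{m+1})$.
For the same reasons a success produces a run of length $k$.
Towards a contradiction, assume that the agent never succeeds.

Give level $j$ the weight $w_j:=0$ if no attempt is held there.
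If an attempt with tuple $\bar c$ is held, put $w_j:=c_i$ if $\tau_j$ is $\varphi_i$, and $w_j:=b_i-c_i$ if $\tau_j$ is $\psi_i$.
All weights are below $b:=\max_i b_i$, and the weight of an occupied level is positive.
A promotion from level $j$ strictly increases $w_{j+1}$.
This is clear if level $j+1$ was empty.
If it was occupied, the promoted tuple was inside $B_{j+1}$, and the relevant end of that box was the coordinate of the tuple being replaced.
The weights of higher levels do not change.
Hence the number
\[ \sum_{1\leq j<k}w_jb^{\,j}<b^k \]
increases with each promotion and changes at no other time.
It is a definable function of the stage, so it attains a maximum in $N$.
From some stage on there are thus no promotions, and the attempts that are held no longer change.

None of these final attempts is ever ready.
As $h$ is total, this means that for the attempt at level $j$ the claim $\tau_j(\bar c)$ is not revised between $s_j$ and any later stage.
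By \eqref{eq:true} it holds in $N$.
Each end of the final box $B_0$ is either an end of $B_k$ or was put in place by one of these true claims.
Therefore
\[ N\models\varphi_i(l_i)\wedge\psi_i(r_i)\qquad\text{for all pairs $l_i<r_i$ of $B_0$.} \]

On the other hand, $r_i=l_i+1$ for some pair of $B_0$.
If an attempt is held at level $0$, this follows from the choice of its tuple: the box $B_1$ changes only through promotions, and each promotion empties level $0$.
If none is held, then no tuple is inside $B_1=B_0$, which says the same.
So $N\models\varphi_i(l_i)\wedge\psi_i(l_i+1)$ for some $i$.
This contradicts the fact that $(\varphi_i,\psi_i,b_i)$ is a gap.
\end{proof}

\subsection{Separating the schemes}

It remains to turn runs of every finite length into one infinite run and to cut off the model where that run ends.

\begin{theorem}[$\B\Sigma_n+\exp+\ID\nvdash\LD$]\label{thm:main}
Let $n\geq1$ and let $N$ be a model of $\PA$ that satisfies some false $\Sigma_{n+1}$ sentence.
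Then there is a model $M$ of $\B\Sigma_n+\exp$ that satisfies the same $\Sigma_{n+1}$ sentences as $N$, satisfies $\ID$, and does not satisfy $\LD$.
\end{theorem}

\begin{proof}
Let $\pi$ be the coloring from Proposition~\ref{prop:runs}.
The set of gaps is non-empty and countable.
Take a new constant $c_\gamma$ for each gap $\gamma=(\varphi_\gamma,\psi_\gamma,b_\gamma)$, and new constants $s_0,s_1,\dots$
Fix a sequence $\tau_0,\tau_1,\dots$ of statements of the forms $\varphi_\gamma(c_\gamma)$ and $\psi_\gamma(c_\gamma)$ in which each such statement occurs infinitely often.
Add the following sentences to the elementary diagram of $N$, for all standard $m\neq m'$, all gaps $\gamma$ and all unary computable functions $h$:
\begin{itemize}
\item $c_\gamma\leq b_\gamma$ and $s_m<s_{m+1}$;
\item $\tau_m$ is revised between $s_m$ and $s_{m+1}$;
\item $h(s_m)\leq s_{m+1}$;
\item no color is used both in $[s_m,s_{m+1})$ and in $[s_{m'},s_{m'+1})$.
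\end{itemize}
A finite part of this theory mentions finitely many gaps, finitely many functions, and stages among $s_0,\dots,s_k$ for some $k\geq1$.
Form a proper demand from these gaps together with those occurring in $\tau_0,\dots,\tau_{k-1}$, from these $k$ claims, and from the pointwise maximum of the functions.
A run of length $k$ for this demand satisfies the finite part in $N$.
By compactness the theory has a model $N'$, which is an elementary extension of $N$.
Put
\[ M:=\{x\in N'\mid x<s_m\text{ for some standard }m\}. \]

\medskip\noindent\emph{Closure and absoluteness.}
Interpret the computable functions in $N'$ by their definitions.
If $f$ is computable, then so is $h(s):=\max\{f(\bar x)\mid\bar x\leq s\}$.
Hence $M$ is closed under all computable functions.
In particular it contains $K$, and it is an initial segment of $N'$ that is closed under addition, multiplication and exponentiation.
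So $M\models\I\Delta_0+\exp$.
Closure under Skolem functions shows that $\Sigma_{n-1}$ formulas are absolute between $M$ and $N'$.
The least witness for the $\Sigma_n$ definition of $\pi$ is a computable function of the stage.
Therefore this definition, read in $M$, defines the restriction of $\pi$ to $M$.

Next let $\theta\in\Sigma_{n-1}$ and $\bar p\in K$.
If $N\models\exists y\,\forall z\,\theta(\bar p,y,z)$, then there is a witness $y\in K$, and it remains a witness in $N'$ and in $M$.
Otherwise the least $z$ with $\neg\theta(\bar p,y,z)$ is a computable function of $y$.
Since $M$ is closed under it, the formula fails in $M$ too.
Thus:
\begin{equation}\label{eq:abs}\tag{A}
\text{$M$ and $N$ agree on $\Sigma_{n+1}$ formulas with parameters from $K$.}
\end{equation}
In particular, every element of $K$ is $\Sigma_{n+1}$-definable in $M$.

\medskip\noindent\emph{Collection holds.}
Each color is used in at most one block, so its uses in $M$ are bounded in $M$.
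In $N'$ some color is used unboundedly often, because $N'\models\PA$.
Hence $M\neq N'$.
Suppose that $M\models\forall x<u\,\exists y\,\theta(x,y)$, where $\theta\in\Pi_{n-1}$ may have parameters.
In $N'$, every $v\notin M$ satisfies $\forall x<u\,\exists y<v\,\theta(x,y)$.
The least $v$ with this property lies in $M$, as $N'\setminus M$ has no least element.
By pairing, this gives $M\models\B\Sigma_n$.

\medskip\noindent\emph{Minimization fails.}
We have now checked all assumptions of Lemma~\ref{lem:coloring} for the restriction of $\pi$ to $M$.
So $M\not\models\LD$.

\medskip\noindent\emph{Induction holds.}
Let $\varphi$ and $\psi$ be parameter-free $\Sigma_{n+1}$ formulas that are complementary in $M$.
Suppose that in $M$ the formula $\varphi$ holds of $0$ and is preserved by successor, but does not hold of everything.
Then
\[ M\models\varphi(0)\ \wedge\ \exists x\,(x>0\wedge\psi(x))\ \wedge\ \neg\exists x\,(\varphi(x)\wedge\psi(x+1)). \]
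By \eqref{eq:abs} the same holds in $N$, and the second conjunct has a witness $b\in K$.
So $\gamma:=(\varphi,\psi,b)$ is a gap, and $c_\gamma\leq b$ lies in $M$.

Write $\varphi$ as $\exists y\,\forall z\,\theta$ and let $y\in M$ be arbitrary.
There is an $m$ such that $y\leq s_m$ and $\tau_m$ is $\varphi(c_\gamma)$.
This statement is revised between $s_m$ and $s_{m+1}$, so $\neg\theta(c_\gamma,y,z)$ holds for some $z\leq s_{m+1}$.
This $z$ lies in $M$ and $\theta$ is absolute.
Therefore $M\models\neg\varphi(c_\gamma)$.
The same argument gives $M\models\neg\psi(c_\gamma)$, which contradicts complementarity.
\end{proof}

The assumption on $N$ cannot be dropped, by Proposition~\ref{prop:sound}, and $\B\Sigma_n$ cannot be replaced by $\I\Sigma_n$, by Proposition~\ref{prop:slaman}.

\begin{corollary}
For every $n\geq1$,
\[ \B\Sigma_n+\exp+\Th_{\Pi_n}(\NN)+\ID\ \nvdash\ \LD. \]
\end{corollary}

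\begin{proof}
The theory $\PA+\Th_{\Pi_n}(\NN)$ is true and its consequences form a $\Sigma_{n+1}$ set.
The set $\Th_{\Pi_{n+1}}(\NN)$ is $\Pi_{n+1}$-complete, so some true $\Pi_{n+1}$ sentence is not among these consequences.
Apply Theorem~\ref{thm:main} to a model of the theory in which this sentence fails.
\end{proof}

\section{Conclusion}

For $n\geq1$ the parameter-free version of Paris's question has a negative answer, and the base theory at which the answer changes is located within the hierarchy of Paris and Kirby.
Over $\I\Sigma_n+\exp$ the schemes $\ID$ and $\LD$ are equivalent, and over $\B\Sigma_n+\exp$ they are not.

The number of revisions explains the difference between the two schemes.
The set in Lemma~\ref{lem:coloring} stays $\Delta_{n+1}$ in every model of the kind considered there, because membership depends on the last use of a single color and on one further question about the later stages.
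Proposition~\ref{prop:runs} shows that, for our coloring, no definition of a proper cut is this economical.
If a constant bounded the length of all runs, one attempt for each number of revisions would suffice to find the end of the cut.
In \cite{KS17} a constant bound on revisions is what lets a machine be extended beyond its domain.
Here the absence of such a bound is what lets a definition be broken by an extension.

The paper does not settle the case $n=0$ without exponentiation.
By Proposition~\ref{prop:slaman}, a model that separates $\I\Delta_1^-$ from $\LN\Delta_1^-$ would satisfy $\I\Delta_0+\neg\exp+\neg\B\Sigma_1$.
Proving this theory consistent is a problem of its own, with known obstacles from complexity theory \cite{AKP12,Kol16}.

\end{document}
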